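\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\bx}{{\bf x}}
\newcommand{\be}{{\bf e}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ep}{\epsilon}
\newcommand{\pt}{\partial}

\title[Shintani--Lerch Zeta Functions]{Shintani--Lerch Zeta Functions:\\ Analytic Continuation and Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M35, Secondary: 11M32, 32D15}
\keywords{Lerch zeta function, Shintani zeta function, monodromy}

\begin{document}

\begin{abstract}
Lagarias and Li continued the Lerch zeta function in its three variables and proved that its monodromy is abelian. We extend their theorem to the twisted Shintani zeta function of an arbitrary $m\times r$ matrix $A$ with nonnegative real entries, the Lerch zeta function being the $1\times1$ case. We continue this function in all $2m+r$ variables along every piecewise smooth path avoiding an explicit countable family of hyperplanes, and show that none of these hyperplanes can be omitted. The monodromy group contains a free group of rank two if $A$ has a $3\times2$ submatrix whose three $2\times 2$ minors are nonzero. Otherwise it is solvable of derived length exactly $1+\lceil\log_2\rho\rceil$, where $\rho$ is the largest rank of an indecomposable block of $A$.
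\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\em Shintani--Lerch zeta function} of an $m\times r$ matrix $A=(A_{jp})$ with nonnegative real entries is the multiple Dirichlet series
\begin{equation}\label{series}
\zeta_A(s,a,c):=\sum_{n\in\NN^r}\frac{e^{2\pi i\,n\cdot a}}{\prod_{j=1}^m(L_j(n)+c_j)^{s_j}},
\qquad L_j(x):=\sum_{p=1}^rA_{jp}x_p .
\end{equation}
Here $\NN=\{0,1,2,\dots\}$, and the variables are $s,c\in\CC^m$ and $a\in\CC^r$. We assume that $A$ has no zero row or column. The matrix $A=(1)$ gives the Lerch zeta function, and a matrix with one row gives a twisted Barnes zeta function. The triangular matrix of ones gives the multiple Lerch zeta function, which interpolates the multiple polylogarithms. Shintani \cite{Sh} used series of this kind to study $L$-functions of totally real fields, and his matrices usually have irrational entries.

Lagarias and Li \cite[Theorems 2.2 and 2.3]{LL2} proved that the Lerch zeta function extends holomorphically to the universal cover of
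\[
\sM^{\#}=\CC\times(\CC\smallsetminus\ZZ)\times(\CC\smallsetminus\ZZ_{\le0}),
\]
and that the extension descends to the maximal abelian cover. The purpose of this paper is to find the sharp form of both assertions for every matrix $A$.

First, we continue $\zeta_A$ in all its variables along paths in the complement $\sM_A$ of an explicit family of hyperplanes. When $A$ is irrational these hyperplanes can be dense in a real hypersurface. They do not form a natural boundary, because only finitely many of them affect paths of bounded length.

Second, we show that every hyperplane of the family is singular for some branch. For rational $A$ it follows that $\sM_A$ cannot be enlarged.

Third, we decide what replaces the maximal abelian cover. The monodromy is abelian exactly when $A$ is a direct sum of matrices of rank one. For the multiple Lerch zeta function of depth $r$ it is solvable of derived length $1+\lceil\log_2r\rceil$. For the Tornheim series, with linear forms $x_1$, $x_2$, $x_1+x_2$, it contains a nonabelian free group, so that no solvable cover makes this function single-valued. We determine all matrices with solvable monodromy, and the derived length for each.

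Earlier results on multivalued continuation mostly concern single sums. Lagarias and Li \cite{LL3} went on to treat the Lerch transcendent, and Kozuma \cite{Koz} gave explicit formulas for it on cut domains. Ivashkovich \cite{Iv} extended the theorem of \cite{LL2} to single sums in which $a$ and $c$ depend periodically on $n$, where the monodromy is again abelian. For multiple sums, Komori \cite{Kom} continued \eqref{series} in $s$, with the twists $e^{2\pi ia_p}$ fixed in the closed unit disk; see also Furusho, Komori, Matsumoto and Tsumura \cite{FKMT} and Gun and Saha \cite{GS}. Friedman and Ruijsenaars \cite{FR} studied the dependence of untwisted series on their parameters, and Hirose and Sato \cite{HS} obtained a functional equation for a normalized variant. Continuation in the twists is known for multiple polylogarithms, see Zhao \cite{Zh}. There the $s_j$ are positive integers, and the method of iterated integrals depends on this.

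Our continuation is obtained by moving a chain of integration. This idea goes back to Fotiadi, Froissart, Lascoux and Pham \cite{FFLP}. The use of an explicit flow, and of finite sets of singularities depending on the length of the path, is familiar in resurgence theory; see Sauzin \cite{Sa} and Kamimoto and Sauzin \cite{KS}.

\section{Summary of results}

The series \eqref{series} is holomorphic for $s\in\CC^m$, $\Im(a_p)>0$ and $\Re(c_j)>0$. We call a nonzero vector $v\in\RR^r$ an {\em edge vector} of $A$ if the line $\RR v$ is the common zero set of some of the forms
\[
x_1,\dots,x_r,\ L_1(x),\dots,L_m(x).
\]
The empty collection is allowed when $r=1$. Up to scaling there are finitely many edge vectors. The {\em excluded hyperplanes} are
\begin{align}
v\cdot(a-k)&=0 &&(v\text{ an edge vector},\ k\in\ZZ^r),\label{ahyp}\\
c_j+L_j(n)&=0 &&(1\le j\le m,\ n\in\NN^r),\label{chyp}
\end{align}
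and $\sM_A$ denotes the complement of their union in $\CC^{2m+r}$. If $A$ is rational, the family is locally finite and $\sM_A$ is a domain. In general $\sM_A$ need not be open.

All paths in this paper are piecewise smooth. We fix a base point $\bx_0=(\one,a^0,\one)\in\sM_A$, where $\one=(1,\dots,1)$ and the coordinates of $a^0$ lie on the positive imaginary axis. The following result is proved in \S3.

\begin{theorem}\label{thA}
{\em (Analytic Continuation)}

(1) The function $\zeta_A$ continues analytically along every path in $\sM_A$ starting at $\bx_0$. If $A$ is rational, it extends to a holomorphic function on the universal cover of $\sM_A$.

(2) There is a constant $C=C(A,a^0)$ with the following property. For continuation along a path from $\bx_0$ whose $a$-component has length at most $\Lambda$, it suffices that the path avoid the hyperplanes \eqref{chyp} and those hyperplanes \eqref{ahyp} with $\|k\|_\infty\le C(1+\Lambda)$.
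\end{theorem}

In \S4 we show that the list of hyperplanes is exact.

\begin{theorem}\label{thB}
{\em (Singular Hyperplanes)}

(1) For each excluded hyperplane $H$ there is a path from $\bx_0$ along which $\zeta_A$ cannot be continued, which lies in $\sM_A$ except for its endpoint, and whose endpoint lies on $H$ and on no other excluded hyperplane.

(2) If $A$ is rational, there is no open set strictly containing $\sM_A$ in which $\zeta_A$ continues along all paths.
\end{theorem}

A {\em branch} of $\zeta_A$ is a germ at $\bx_0$ obtained by continuation along a loop in $\sM_A$. Each loop permutes the branches, and these permutations form the {\em monodromy group} $G_A$. For rational $A$ it is the group of the smallest regular cover of $\sM_A$ on which $\zeta_A$ is single-valued.

Join row $j$ to column $p$ whenever $A_{jp}>0$. The connected components of this graph determine submatrices, the {\em blocks} of $A$, and we let $\rho(A)$ be the largest rank of a block. We call a $3\times2$ submatrix {\em elliptic} if its three $2\times2$ minors are all nonzero.

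\begin{theorem}\label{thC}
{\em (Monodromy Group)}

(1) If $A$ has an elliptic submatrix, then $G_A$ contains a free group of rank two.

(2) If $A$ has no elliptic submatrix, then the commutator subgroup $G_A'$ is nilpotent of class exactly $\rho(A)-1$, and $G_A$ is solvable of derived length exactly $1+\lceil\log_2\rho(A)\rceil$.

In particular, $G_A$ is abelian if and only if every block of $A$ has rank one.
\end{theorem}

The upper bounds are proved in \S5, using differential and difference equations. The lower bounds are proved in \S6, by finding an elliptic integral and a solution of a triangular Fuchsian system among the monodromy functions.

For $A=(1)$ we have $\sM_A=\sM^{\#}$, and Theorems \ref{thA} and \ref{thC} reduce to the theorem of Lagarias and Li. Their result on abelian monodromy is the first step of the induction in \S5. Here are some other cases.
\begin{itemize}
\item[(i)] For the Barnes matrix $(\omega_1,\dots,\omega_r)$ the edge vectors are the multiples of $\be_p$ and $\omega_q\be_p-\omega_p\be_q$. The monodromy is abelian.
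\item[(ii)] For $L_j=x_1+\dots+x_j$, $1\le j\le r$, the hyperplanes \eqref{ahyp} are $a_p\in\ZZ$ and $a_p-a_q\in\ZZ$ with $p\ne q$. There is no elliptic submatrix, and $\rho(A)=r$.
\item[(iii)] For Shintani's matrix of a two-dimensional cone in a real quadratic field, the derived length is two. For a cone of dimension at least two in a totally real cubic field, $G_A$ contains a free group of rank two. Indeed the ratio of two independent generators of the cone has three distinct conjugates.
\end{itemize}

Finally, the description of special values in \cite[Theorem 7.1]{LL2} has the following extension, proved in \S7.

\begin{theorem}\label{thD}
{\em (Special Values)}
For fixed $s\in\CC^m$, the continuation of $\zeta_A(s,a,c)$ is single-valued in $(a,c)$ if and only if every $s_j$ is a nonpositive integer.
\end{theorem}

\paragraph{\bf Notation.}
Standard basis vectors are written $\be_p$, and $t(S):=\sum_{j\in S}t_j$. The lower central series of a group $G$ is $\gamma_1(G)=G$, $\gamma_{k+1}(G)=[\gamma_k(G),G]$. In the proofs we use the variable $u=2\pi ia$, and write
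\[
Z_A(s,u,c):=\zeta_A(s,a,c),\qquad \ell_p(t):=\sum_{j=1}^mA_{jp}t_j .
\]
The base point $u^0$ has negative real coordinates. The same notation applies to a submatrix $B$, for which zero rows and columns are permitted. These contribute factors $c_j^{-s_j}$ and $(1-e^{u_p})^{-1}$ to $Z_B$. An edge vector of $B$, extended by zeros, is an edge vector of $A$.

A point or path in the $u$-space is {\em admissible} if it avoids all the hyperplanes $v\cdot(u-2\pi ik)=0$ belonging to $A$. A point is admissible if $\Re(v\cdot u)\ne0$ for all edge vectors. Hence an admissible real point has a neighborhood of admissible points. Since the hyperplanes are countable in number and have real codimension two, any path with admissible endpoints can be uniformly approximated by admissible polygonal paths with the same endpoints. If the path lies in a complex line, this can be done within that line.

\section{Analytic continuation}

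Put $\Gamma(s)=\prod_j\Gamma(s_j)$ and $t^{s-1}=\prod_jt_j^{s_j-1}$. Euler's integral and the geometric series give the standard representation
\begin{equation}\label{integral}
Z_A(s,u,c)=\frac1{\Gamma(s)}\int_{\RR_{>0}^m}\Omega,\qquad
\Omega:=\frac{t^{s-1}e^{-c\cdot t}\,dt_1\wedge\dots\wedge dt_m}{\prod_{p=1}^r(1-e^{u_p-\ell_p(t)})},
\end{equation}
for $\Re(s_j)>0$, $\Re(c_j)>0$ and $\Re(u_p)<0$. The series also gives
\begin{equation}\label{lower}
Z_A(s-\be_j,u,c)=D_jZ_A(s,u,c),\qquad D_j:=c_j+\sum_pA_{jp}\frac{\pt}{\pt u_p}.
\end{equation}
We continue first in $u$, then in $s$, and last in $c$.

Given a path $u(\theta)$, $0\le\theta\le1$, and $K\ge0$, let $\sH$ be the finite family of affine functions of $t\in\CC^m$ consisting of the coordinates $t_j$ and
\[
h_{p,k}(\theta,t):=\ell_p(t)-u_p(\theta)+2\pi ik\qquad(1\le p\le r,\ k\in\ZZ,\ |k|\le K).
\]
A subfamily is {\em independent} if the linear parts of its members, counted with repetition, are linearly independent.

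\begin{lemma}\label{indep}
Suppose that the path avoids the hyperplanes $v\cdot(u-2\pi ik)=0$ with $\|k\|_\infty\le K$. If $\delta>0$ is small enough, then for every $(\theta,t)\in[0,1]\times\CC^m$ the subfamily $\{h\in\sH:|h(\theta,t)|\le2\delta\}$ is independent.
\end{lemma}

\begin{proof}
There are finitely many minimal dependent subfamilies. By compactness it suffices to find, for each of them, a linear combination of its members which does not depend on $t$ and does not vanish for any $\theta$. If the subfamily contains $h_{p,k}$ and $h_{p,k'}$ with $k\ne k'$, take their difference.

Otherwise it consists of $h_{p,k_p}$ for $p$ in a nonempty set $I$, and $t_j$ for $j$ in a set $J$. Its linear parts satisfy a real relation, unique up to scaling. This relation has the form
\[
\sum_{p\in I}v_p\ell_p(t)=\sum_{j\in J}L_j(v)t_j,
\]
where $v_p=0$ for $p\notin I$ and $L_j(v)=0$ for $j\notin J$. Every vector satisfying these last equations gives such a relation, so the equations define a line and $v$ is an edge vector. Setting $k_p=0$ for $p\notin I$, we obtain
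\[
\sum_{p\in I}v_ph_{p,k_p}-\sum_{j\in J}L_j(v)t_j=-v\cdot(u(\theta)-2\pi ik)\ne0. \qedhere
\]
\end{proof}

The next lemma moves the orthant away from the poles of $\Omega$. The essential point is that the speed of the motion is bounded independently of $K$ and $\delta$.

\begin{lemma}\label{flow}
There is a constant $C=C(A,u^0)$ with the following property. Let $u(\theta)$ be a path from $u^0$ of length at most $\Lambda$, satisfying the hypothesis of Lemma \ref{indep} with $K=C(1+\Lambda)$. Then there are $\delta>0$ and a piecewise smooth homotopy $\Phi_\theta:\RR_{>0}^m\to(\CC^*)^m$, starting at the inclusion, such that:
\begin{itemize}
\item[(i)] the functions $\Phi_\theta(t)-t$ and $\log\Phi_\theta(t)_j-\log t_j$, and the first derivatives of $\Phi$ in $(\theta,t)$, are bounded, the logarithm being continued from $\theta=0$;
\item[(ii)] $\Phi_\theta(t)_j=t_j$ whenever $t_j<\delta$;
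\item[(iii)] $\ell_p(\Phi_\theta(t))-u_p(\theta)$ has distance at least $\delta$ from $2\pi i\ZZ$, for all $p$, $\theta$, $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\delta<\min(1,|u^0_1|,\dots,|u^0_r|)$ as in Lemma \ref{indep}. For an independent subfamily $E$, let $w_E(\theta)\in\CC^m$ be the solution of least norm of
\[
w_j=0\quad(t_j\in E),\qquad \ell_p(w)=u_p'(\theta)\quad(h_{p,k}\in E).
\]
The coefficient matrices of these systems belong to a finite set determined by $A$. Hence $|w_E(\theta)|\le C_0|u'(\theta)|$, with $C_0$ depending only on $A$.

Choose a smooth function $\chi:\CC\to[0,1]$ equal to $1$ for $|z|\le\delta$ and to $0$ for $|z|\ge2\delta$. Define a vector field on $\CC^m$ by
\[
V(\theta,t):=\sum_{E}\ \prod_{h\in E}\chi(h(\theta,t))\prod_{h\in\sH\smallsetminus E}\bigl(1-\chi(h(\theta,t))\bigr)\,w_E(\theta),
\]
summed over independent $E$. The corresponding weight for a dependent $E$ is zero by Lemma \ref{indep}, so the weights add up to $1$. Thus $|V|\le C_0|u'|$. The first derivatives of $V$ in $t$ are also bounded. The flow $\Phi_\theta$ of $V$ therefore exists for $0\le\theta\le1$, has bounded first derivatives by Gronwall's inequality, and satisfies
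\begin{equation}\label{displ}
|\Phi_\theta(t)-t|\le C_0\Lambda .
\end{equation}

Let $h\in\sH$. Where $|h|\le\delta$, only subfamilies containing $h$ contribute to $V$, so the derivative of $h(\theta,\Phi_\theta(t))$ in $\theta$ is zero. Consequently, along each trajectory, either $h$ is a constant of modulus less than $\delta$, or $|h|\ge\delta$ throughout. Taking $h=t_j$ gives (ii), shows that no coordinate vanishes, and gives $|\log\Phi_\theta(t)_j-\log t_j|\le C_0\Lambda/\delta$. This completes the proof of (i).

For $t$ in the orthant we have $\Re\,h_{p,k}(0,t)\ge|u_p^0|>\delta$. Hence $|h_{p,k}|\ge\delta$ along the trajectory if $|k|\le K$. Finally $\ell_p(t)$ is real, so \eqref{displ} gives
\[
\bigl|\Im\bigl(\ell_p(\Phi_\theta(t))-u_p(\theta)\bigr)\bigr|\le C_1(1+\Lambda),
\]
with $C_1$ depending only on $A$ and $u^0$. The choice $C=C_1+1$ gives the required inequality for $|k|>K$ as well, which proves (iii).
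\end{proof}

\begin{theorem}\label{ucont}
Along a path as in Lemma \ref{flow}, the function $Z_A$ has an analytic continuation by functions $f_\theta$ holomorphic on
\[
\{s\in\CC^m\}\times\{u:|u-u(\theta)|<\delta/2\}\times\{c:\Re(c_j)>0\text{ for all }j\}.
\]
\end{theorem}

\begin{proof}
First let all $\Re(s_j)>0$, and put
\[
f_\theta(s,u,c):=\frac1{\Gamma(s)}\int_{\RR_{>0}^m}\Phi_\theta^*\Omega ,
\]
with powers defined by the logarithms in (i). By (iii) the denominator of $\Omega$ is bounded away from zero. By (i) the integrand is then $O(t^{\Re(s)-1}e^{-\Re(c)\cdot t})$, locally uniformly in $(s,u,c)$. So $f_\theta$ is holomorphic, and $f_0=Z_A$.

Suppose that $|u-u(\theta)|<\delta/2$ for all $\theta\in[\theta_1,\theta_2]$. The form $\Omega$ is holomorphic of top degree, hence closed. Apply Stokes' theorem to its pullback to $[\theta_1,\theta_2]\times[\ep,T]^m$, where $\ep<\delta$. On a face $t_j=\ep$ the pullback vanishes, because the $j$-th coordinate of $\Phi$ is constant there by (ii). The integral over a face $t_j=T$ tends to zero as $T\to\infty$, uniformly in $\ep$, by (i). Thus $f_{\theta_1}=f_{\theta_2}$ at $u$, and the $f_\theta$ form an analytic continuation.

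By \eqref{lower}, the functions $(D_1\cdots D_m)^Nf_\theta(s+N\one,u,c)$ continue $Z_A$ along the same path for $\Re(s_j)>-N$. They agree for different $N$ by uniqueness of continuation, and so define $f_\theta$ for all $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $N\ge1$. For $k\in\{0,\dots,N\}^r$ put $I=\{p:k_p=N\}$, let $J$ be the set of rows with a nonzero entry in a column of $I$, and let $B(k)$ be the submatrix with rows $J$ and columns $I$. Sorting the terms of \eqref{series} by $k_p=\min(n_p,N)$ gives
\begin{equation}\label{split}
Z_A(s,u,c)=\sum_ke^{k\cdot u}\prod_{j\notin J}(L_j(k)+c_j)^{-s_j}\;Z_{B(k)}\bigl(s_J,u_I,(c+Ak)_J\bigr),
\end{equation}
where the last factor is $1$ if $I$ is empty. If $\alpha$ is the least positive entry of $A$, then $L_j(k)\ge N\alpha$ for $j\in J$.

Take $C$ large enough to serve in Lemma \ref{flow} for all submatrices, allowing for the factor $2\pi$ in $u=2\pi ia$. Given a path as in (2), choose $N$ so that $\Re(c_j)+N\alpha>0$ along it for all $j$. The last factor in each term of \eqref{split} continues along the path by Theorem \ref{ucont}. The powers continue because the path avoids \eqref{chyp}. This proves (2) and the first assertion of (1). The assertion for rational $A$ follows from the monodromy theorem.
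\end{proof}

Let $G_A^a\subset G_A$ be the subgroup induced by loops along which only $a$ varies.

\begin{lemma}\label{central}
The group $G_A$ is nontrivial, and is the product of $G_A^a$ and a central subgroup. In particular $G_A'=(G_A^a)'$, and $G_A^a$ acts faithfully on the orbit $G_A^a\zeta_A$.
\end{lemma}

\begin{proof}
By \eqref{split}, continuation along a loop depends only on its $a$-component and on the winding numbers of each $c_j$ about the points $-L_j(n)$. So loops in $c$ act centrally, and every loop acts as a loop in $a$ followed by a loop in $c$. A small loop about $c_1=0$ multiplies the constant term of the power series \eqref{series} in the $e^{u_p}$ by $e^{-2\pi is_1}$, so $G_A\ne1$.
\end{proof}

\section{Singular hyperplanes}

The integral \eqref{integral} is holomorphic, and $2\pi i$-periodic in each $u_p$, on the cut domain
\[
\sD:=\{u:\ u_p\notin2\pi i\ZZ+[0,\infty)\text{ for all }p\}.
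\]
We call it the {\em principal branch}. Its behavior at the cuts is governed by the identity
\[
\frac1{1-e^{x+i\ep}}-\frac1{1-e^{x-i\ep}}=2\pi iP_\ep(x),\qquad
P_\ep(x):=\frac{\sin\ep}{2\pi(\cosh x-\cos\ep)},
\]
for real $x$ and $0<\ep<1$. The kernel $P_\ep$ is positive and has integral $1-\ep/\pi$, and its mass concentrates at $0$ as $\ep\to0$.

Let $I$ be a set of columns. Let $s$ and $c$ be positive real vectors, and let $u$ be real with $u_p<0$ for $p\notin I$. Extending $\eta\in\{\pm1\}^I$ by zeros, we obtain for the principal branch
\begin{multline}\label{jump}
\sum_{\eta}\Bigl(\prod_{p\in I}\eta_p\Bigr)Z_A(s,u+i\ep\eta,c)\\
=\frac{(2\pi i)^{|I|}}{\Gamma(s)}\int_{\RR_{>0}^m}t^{s-1}e^{-c\cdot t}\,
\frac{\prod_{p\in I}P_\ep(u_p-\ell_p(t))}{\prod_{p\notin I}(1-e^{u_p-\ell_p(t)})}\,dt .
\end{multline}
The integrand is positive. The point $u+i\ep\eta$ lies in the convex open subset
\[
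\sD_\eta:=\{u:\ 0<\eta_p\Im(u_p)<1\ (p\in I),\ \ \Re(u_p)<0\ (p\notin I)\}
\]
of $\sD$.

\begin{proof}[Proof of Theorem \ref{thB}]
(1) Take $s=\be_j$ and $a=a^0$, and hold the coordinates of $c$ other than $c_j$ equal to $1$. Then \eqref{series} is meromorphic in $c_j$, with a positive residue at each point $-L_j(n)$. This settles the hyperplanes \eqref{chyp}.

Now let $v$ be an edge vector, and put $I=\{p:v_p\ne0\}$ and $J=\{j:L_j(v)=0\}$. The rows in $J$, restricted to the columns $I$, span the orthogonal complement of $v$ in $\RR^I$. Consider the real points $u^*$ with
\[
u_p^*=\ell_p(t^*)\quad(p\in I),\qquad u^*_p<0\quad(p\notin I),
\]
where $t_j^*>0$ for $j\in J$ and $t_j^*=0$ otherwise. They fill a nonempty open subset of the real hyperplane $v\cdot u=0$. We may therefore choose one with $v'\cdot u^*\ne0$ for all edge vectors $v'$ not proportional to $v$. Since $u^*$ is real, it then lies on no other excluded hyperplane.

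Apply \eqref{jump} at $u^*$, with $c=\one$ and all $s_j=1/(2m)$. Restrict the integral to the set where $0<t_j<\ep$ for $j\notin J$, where $t_J$ lies in a fixed small ball about $t_J^*$, and where $|\ell_p(t_J,0)-u_p^*|\le\ep$ for $p\in I$. The map $t_J\mapsto(\ell_p(t_J,0))_{p\in I}$ has rank $|I|-1$, so these $t_J$ form a set of measure $\gg\ep^{|I|-1}$. The remaining variables, with their weights $t_j^{s_j-1}$, contribute $\gg\ep^{1/2}$. On this set each kernel is evaluated at a point $O(\ep)$, so it is $\gg\ep^{-1}$. The integral is therefore $\gg\ep^{-1/2}$.

It follows that, for some $\eta$, the principal branch is unbounded on the intersection of $\sD_\eta$ with every ball about $u^*$. Choose a small vector $z$ with $u^*+z\in\sD_\eta$ and $\Re(v\cdot z)\ne0$. The segment from $u^*+z$ to $u^*$ is admissible except at $u^*$. Precede it by an admissible path in $\sD$ from $u^0$. A continuation along the resulting path would be holomorphic on a ball about $u^*$, and would equal the principal branch on the convex intersection of that ball with $\sD_\eta$. This is impossible. By periodicity the same argument applies at $u^*+2\pi ik$.

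(2) Suppose that such an open set exists. It contains a point of $H^\circ$, where $H$ is some excluded hyperplane and $H^\circ$ is the connected set obtained from $H$ by removing the other ones. Call a point of $H^\circ$ removable if all determinations of $\zeta_A$ extend holomorphically to one polydisk about it. By the monodromy theorem a removable point exists.

Use coordinates in which $H=\{z_1=0\}$, and let $\Delta$ be a polydisk centered on $H^\circ$ and meeting no other excluded hyperplane. If $\Delta$ contains a removable point, then each determination is single-valued on $\Delta\smallsetminus H$. Its Laurent coefficients of negative index in $z_1$ vanish on an open set, hence identically. So the removable points form an open and closed subset of $H^\circ$. Thus all points of $H^\circ$ are removable, contrary to (1).
\end{proof}

\section{Differential-difference operators and solvable monodromy}

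In this section we prove the upper bounds in Theorem \ref{thC}. We first describe the matrices without an elliptic submatrix. A family of sets is {\em laminar} if any two members are nested or disjoint.

\begin{lemma}\label{forest}
Let $B$ be a nonnegative matrix with one block and no elliptic submatrix, whose $d$ rows are nonzero and pairwise nonproportional. Then $B$ has rank $d$. After the rows are multiplied by positive numbers, there are $d$ columns whose forms are
\begin{equation}\label{normal}
\ell_1=t_1+\dots+t_d,\qquad \ell_j=\beta_j\ell_1+\lambda_j\,t(S_j)\quad(2\le j\le d),
\end{equation}
with $\lambda_j\ne0$. Here $S_2,\dots,S_d$ are distinct subsets of $\{2,\dots,d\}$ forming a laminar family, in which $S_j$ is the smallest member containing $j$.
\end{lemma}

\begin{proof}
The supports of the columns form a laminar family, since three rows with sign patterns $(+,0)$, $(+,+)$, $(0,+)$ form an elliptic submatrix. As $B$ has one block, a maximal support contains every row. Scale the rows so that this column is $\one$. Any other column has at most two different entries, since otherwise it would form an elliptic submatrix with $\one$.

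Let $T_p$ be the set of rows in which column $p$ differs from its entry in row $1$. Suppose that $T_p$ and $T_q$ are neither nested nor disjoint. Let the entries of the two columns be $x<x'$ and $y<y'$. Then all four combinations occur as rows, and $(x',y)$, $(x',y')$, $(x,y')$ form an elliptic submatrix. Hence the $T_p$ form a laminar family.

The rows are distinct, so each $j\ge2$ lies in some $T_p$. Let $S_j$ be the smallest such set. It determines row $j$, because $j\in T_p$ if and only if $S_j\subset T_p$. Thus the $S_j$ are distinct, and choosing one column for each gives \eqref{normal}. If $j'\in S_j$ and $j'\ne j$, then $S_{j'}\subsetneq S_j$. So the forms $t(S_j)$, ordered by the size of $S_j$, are unitriangular in $t_2,\dots,t_d$, and the forms \eqref{normal} are independent.
\end{proof}

Let $\Pi$ be the free group on the set of admissible loops at $u^0$. It acts by continuation, and maps onto $G_A^a$. By Theorem \ref{ucont}, for each submatrix $B$ and each $\xi\in\ZZ[\Pi]$, the function $\xi Z_B$ is holomorphic for $u$ in a fixed neighborhood of $u^0$, all $s$, and all $c$ with $\Re(c_j)>0$. The action commutes with differentiation, with multiplication by single-valued functions, with substitutions in the parameters $(s,c)$, and with integration over compact sets of parameters.

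The series gives the equations
\begin{gather}
Z_B(s,u,c)-e^{u_p}Z_B(s,u,c+B\be_p)=Z_{B\smallsetminus p}(s,u,c),\label{delete}\\
D_j\frac{\pt}{\pt c_j}Z_B=-s_jZ_B,\label{pde}
\end{gather}
where $B\smallsetminus p$ is $B$ with column $p$ removed. For $B=(1)$, equation \eqref{pde} is the differential equation of \cite[\S5]{LL2}.

Let $\fJ$ be the two-sided ideal of $\ZZ[\Pi]$ generated by the elements $g-1$ with $g\in\Pi'$. It annihilates a function exactly when $\Pi$ acts on the branches of that function through an abelian group.

\begin{theorem}\label{upper}
Suppose that $A$ has no elliptic submatrix. If $B$ is a submatrix of rank $d\ge1$, then $\fJ^dZ_B=0$.
\end{theorem}

\begin{proof}
We use induction on the total number of rows and columns. Zero rows and columns may be removed, since their factors are single-valued in $u$. If $B$ is a $1\times1$ matrix, then $Z_B$ is a rescaled Lerch zeta function. The assertion is then the theorem that this function is single-valued on the maximal abelian cover \cite[Theorem 2.2]{LL2}.

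Suppose that two rows are proportional, say $L_2=\lambda L_1$. For $\Re(s_1),\Re(s_2)>0$ the beta integral gives
\[
\frac{\lambda^{s_2}}{(L_1+c_1)^{s_1}(L_2+c_2)^{s_2}}
=\frac{\Gamma(s_1+s_2)}{\Gamma(s_1)\Gamma(s_2)}\int_0^1
\frac{x^{s_1-1}(1-x)^{s_2-1}\,dx}{(L_1+xc_1+(1-x)c_2/\lambda)^{s_1+s_2}} .
\]
Summing over $n$ expresses $Z_B$ as an integral, over parameters, of the function belonging to $B$ with row $2$ removed. The assertion follows from the induction hypothesis and the identity theorem in $s$.

We may now assume, by Lemma \ref{forest} applied to each block, that $B$ has exactly $d$ rows. Let it have $b$ columns, so that $b\ge d$ and $b\ge2$. Take
\[
\xi\in\fJ^d\ \text{ if }b>d,\qquad \xi\in\fJ^{d-1}\ \text{ if }b=d,
\]
and put $W=\xi Z_B$. In both cases $\xi$ annihilates every $Z_{B\smallsetminus p}$, by induction. So \eqref{delete} gives
\begin{equation}\label{period}
W(s,u,c)=e^{u_p}W(s,u,c+B\be_p)\quad\text{for every column }p\text{ of }B.
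\end{equation}

Choose a set $I$ of $d$ independent columns, forming a square matrix $B_I$. By \eqref{period}, the holomorphic function $e^{u_I\cdot x}W(s,u,B_Ix)$, defined when all $\Re(x_p)>0$, has period $1$ in each $x_p$. With $c=B_Ix$, its Fourier expansion reads
\begin{equation}\label{fourier}
W(s,u,c)=\sum_{k\in\ZZ^I}W_k(s,u)\,e^{-c\cdot\tau^k},\qquad
\tau^k:=(B_I^{T})^{-1}(u_I-2\pi ik),
\end{equation}
where
\begin{equation}\label{coeff}
W_k(s,u)=\int_{[1,2]^d}e^{(u_I-2\pi ik)\cdot x}\,W(s,u,B_Ix)\,dx .
\end{equation}
The expansion converges locally uniformly in all variables, so it may be differentiated termwise.

Suppose that $b>d$, and let $q$ be a column outside $I$. Substituting \eqref{fourier} in \eqref{period} for this column, with all $\Re(x_p)$ large, gives
\[
\bigl(1-e^{u_q-\ell_q(\tau^k)}\bigr)W_k=0 .
\]
Since $\tau^k$ does not depend on $u_q$, every $W_k$ vanishes. Thus $W=0$, as required.

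Suppose that $b=d$. Fix $k$, and use $\tau=\tau^k$ as coordinates in place of $u_I$. Then $D_j=c_j+\pt/\pt\tau_j$. The function $W$ satisfies \eqref{pde}, and comparison of Fourier coefficients gives
\[
\frac{\pt}{\pt\tau_j}(\tau_jW_k)=s_jW_k,\qquad\text{so that}\qquad
W_k=C_k(s)\prod_{j=1}^d\tau_j^{s_j-1}.
\]
Here $\tau_j=v\cdot(u_I-2\pi ik)$ for the edge vector $v=B^{-1}\be_j$, so $\tau_j$ does not vanish on admissible paths. A loop multiplies $W_k$ by $e^{2\pi i\nu\cdot s}$, where $\nu_j$ is the winding number of $\tau_j$. Hence $\xi'W_k=0$ for every $\xi'\in\fJ$. The function $\xi'W$ also satisfies \eqref{period}, and by \eqref{coeff} its Fourier coefficients are the $\xi'W_k$. Therefore $\xi'\xi Z_B=0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thC}(2)]
Write $\rho=\rho(A)$. The identity
\[
ghg^{-1}h^{-1}-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}
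\]
shows by induction that $g-1\in\fJ^k$ for $g\in\gamma_k(\Pi')$. By Theorem \ref{upper}, the group $\gamma_\rho(\Pi')$ fixes $Z_B$ for every block $B$, and so fixes their product $Z_A$. Being normal in $\Pi$, it fixes the whole orbit of $Z_A$. Lemma \ref{central} now gives $\gamma_\rho(G_A')=1$. The $k$-th derived subgroup of $G_A'$ lies in $\gamma_{2^k}(G_A')$, so the derived length of $G_A$ is at most $1+\lceil\log_2\rho\rceil$.
\end{proof}

\section{Monodromy functions and lower bounds}

We call a function {\em derived} if it is obtained from $Z_A$ by finitely many of the following operations: continuation along admissible paths, linear combination with single-valued coefficients, substitution in $(s,c)$, and integration over a compact set of parameters. A loop which is trivial in $G_A$ fixes every derived function. Here loops and germs at another admissible point are carried to $u^0$ along a fixed admissible path.

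For each submatrix $B$ the function $Z_B$ is derived, since setting $s_j=0$ removes a row and \eqref{delete} removes a column. We may also multiply a row by $\lambda>0$, since this only rescales $c_j$ and introduces a factor $\lambda^{-s_j}$.

Let $I$ be a set of columns of $B$, and let $u^*$ be an admissible real point with $u_p^*<0$ for the other columns of $B$. A small ball about $u^*$ consists of admissible points, so the principal branch of $Z_B$ extends holomorphically to this ball from each $\sD_\eta$. Hence, for real $u$ near $u^*$, the limit as $\ep\to0$ of \eqref{jump}, written for $B$, is a derived function. We call it the {\em jump of $Z_B$ along $I$}. For $|I|=1$ it is a monodromy function in the sense of \cite{LL2}.

\begin{proof}[Proof of Theorem \ref{thC}(1)]
Let $B$ be an elliptic submatrix, in columns $1$ and $2$. Its rows span three distinct rays of the quadrant. After ordering and scaling, they are $b_1$, $b_2$ and $b_1+b_2$. Write $(u_1,u_2)=xb_1+yb_2$, and choose an admissible real point $u^*$ with $0<x<y$. Take $s=(\frac12,\frac12,\frac12)$ and $c=B(\be_1+\be_2)$, so that $c\cdot t=\ell_1(t)+\ell_2(t)$.

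The equations $\ell_1(t)=u_1$, $\ell_2(t)=u_2$ become $t_1+t_3=x$, $t_2+t_3=y$. The image of the finite measure $t^{s-1}e^{-c\cdot t}dt$ under $(\ell_1,\ell_2)$ thus has an integrable density, which near $u^*$ is a positive constant times
\begin{equation}\label{elliptic}
e^{-u_1-u_2}\int_0^x\frac{dt}{\sqrt{t(x-t)(y-t)}}
=e^{-u_1-u_2}\frac{\pi}{\sqrt y}\;{}_2F_1\Bigl(\frac12,\frac12;1;\frac xy\Bigr).
\end{equation}
Outside any neighborhood of the origin, the kernel $P_\ep(z_1)P_\ep(z_2)$ is bounded uniformly in $\ep$ and tends to zero almost everywhere. By dominated convergence and the continuity of \eqref{elliptic}, the integral in \eqref{jump} with $I=\{1,2\}$ tends to this density. So \eqref{elliptic} is a derived function.

We use the classical monodromy of the Legendre family, see \cite[\S1.1]{CMP}. The branches of ${}_2F_1(\frac12,\frac12;1;z)$ span a space of dimension two. In a suitable basis, loops about $0$ and $1$ act on it by
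$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$,
and these matrices generate a free group of rank two. Represent the two loops by admissible loops in the complex line through $u^*$ on which only $x$ varies. Every nontrivial reduced word in them changes some branch of \eqref{elliptic}, and is therefore nontrivial in $G_A$.
\end{proof}

For the rest of this section, suppose that $A$ has no elliptic submatrix and that $d=\rho(A)\ge2$. Take a block of rank $d$, and keep one row from each proportionality class. This preserves both connectedness and rank. Lemma \ref{forest} then gives a $d\times d$ submatrix $B$ of the form \eqref{normal}.

Choose an admissible real point $u^*$ with $u_1^*>0$ and $u_2^*,\dots,u_d^*<0$. For $\sigma>0$ take
\[
s=(1+\sigma,1,\dots,1),\qquad c=\one+\sum_{p=2}^dx_pB\be_p\quad(0\le x_p\le1).
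\]
Form the jump of $Z_B$ along $\{1\}$, multiply it by $\exp(\sum_{p\ge2}x_pu_p)$, and integrate over the $x_p$. The jump restricts the integral to the simplex $\ell_1(t)=u_1$. Since
\[
\int_0^1e^{x(u_p-\ell_p)}dx=\frac{1-e^{u_p-\ell_p}}{\ell_p-u_p},
\]
the result is the derived function
\begin{equation}\label{simplex}
\frac{2\pi i\,e^{-u_1}}{\Gamma(1+\sigma)}\int_{t\ge0,\ \ell_1(t)=u_1}t_1^\sigma\prod_{j=2}^d\frac{dt_j}{\ell_j(t)-u_j}.
\end{equation}

Introduce the coordinates $w=u_1$ and $\omega_j=(u_j-\beta_ju_1)/\lambda_j$, and put $w^*=u_1^*$. On the simplex we have $\ell_j(t)-u_j=\lambda_j(t(S_j)-\omega_j)$. At $u^*$ this quantity is positive, so $\omega_j\notin[0,w^*]$. From now on we restrict to the complex line through $u^*$ on which only $w$ varies.

Call a set $S\subset\{2,\dots,d\}$ {\em closed} if $S_j\subset S$ for every $j\in S$. Let $\max S$ consist of those $j\in S$ for which $S_j$ is maximal among the sets $S_{j'}$, $j'\in S$. Then $S$ is the disjoint union of the $S_j$ with $j\in\max S$. Such an index $j$ belongs to no other $S_{j'}$ with $j'\in S$, so $S\smallsetminus j$ is closed. Put
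\[
\omega_S:=\sum_{j\in\max S}\omega_j .
\]
By moving $u^*$ slightly, we may assume that the numbers $\omega_S$ are distinct and different from $w^*$. For real $w$ near $w^*$ define
\[
f_S(w):=\int_{t\in\RR_{\ge0}^S,\ t(S)\le w}(w-t(S))^\sigma\prod_{j\in S}\frac{dt_j}{t(S_j)-\omega_j},\qquad f_\emptyset(w):=w^\sigma .
\]
The function \eqref{simplex} is a nonzero constant times $e^{-w}f_{\{2,\dots,d\}}(w)$.

\begin{lemma}\label{system}
For every closed set $S$,
\begin{equation}\label{ode}
(w-\omega_S)f_S'=\sigma f_S+\sum_{j\in\max S}f_{S\smallsetminus j}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma>0$, differentiation replaces $(w-t(S))^\sigma$ by $\sigma(w-t(S))^{\sigma-1}$ and gives no boundary term. Multiply the new integrand by
\[
w-\omega_S=(w-t(S))+\sum_{j\in\max S}(t(S_j)-\omega_j).
\]
The first summand gives $\sigma f_S$. The summand indexed by $j$ cancels the only denominator containing $t_j$, and integration in $t_j$ then gives $f_{S\smallsetminus j}$.
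\end{proof}

\paragraph{\em Remark.}
The system \eqref{ode} is of Okubo type, and the integrals $f_S$ resemble \'Ecalle's resurgence monomials indexed by trees. Below we expand its monodromy in powers of the residue matrices, in the manner of Lappo-Danilevsky.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thC}(2)]
If $\rho(A)=1$, we need only $G_A\ne1$, which is in Lemma \ref{central}. So let $d=\rho(A)\ge2$. Let $\phi$ be the vector with entries $\phi_S=\sigma^{|S|}f_S$, and let $E_{S,S'}$ denote the matrix units indexed by closed sets. Lemma \ref{system} becomes
\[
\phi'=\sigma\sum_S\frac{R_S}{w-\omega_S}\,\phi,\qquad
R_S:=E_{S,S}+\sum_{j\in\max S}E_{S,S\smallsetminus j}.
\]
The integrals $f_S(w^*)$ stay bounded as $\sigma\to0^+$, so
\begin{equation}\label{initial}
\phi(w^*)=\be_\emptyset+O(\sigma).
\end{equation}

For each closed $S$ choose an admissible loop $g_S$ in the $w$-line, based at $w^*$ and avoiding all $\omega_{S'}$, with winding number $1$ about $\omega_S$ and $0$ about the other $\omega_{S'}$. Continuation along $g_S$ multiplies the value at $w^*$ of any solution by a matrix which is entire in $\sigma$. By Picard iteration this matrix is
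\begin{equation}\label{transport}
1+2\pi i\sigma R_S+O(\sigma^2).
\end{equation}

Starting from $\{2,\dots,d\}$ and repeatedly removing an element of $\max S$, we obtain a chain of closed sets
\[
\{2,\dots,d\}=U_{d-1}\supset\dots\supset U_1\supset U_0=\emptyset,\qquad |U_k|=k.
\]
Give $E_{S,S'}$ the degree $|S|-|S'|$. We have $R_{U_{k-1}}R_{U_k}=0$, and hence
\[
N_k:=[R_{U_k},R_{U_{k-1}}]=E_{U_k,U_{k-1}}+(\text{terms of degree }2).
\]
By induction, any Lie bracketing of $N_k,N_{k-1},\dots,N_l$, in this order, equals $E_{U_k,U_{l-1}}$ plus terms of higher degree. No degree exceeds $d-1$. Thus every bracketing of $N_{d-1},\dots,N_1$ equals $E_{U_{d-1},\emptyset}$.

Let $g$ be an iterated group commutator, with any bracketing, of the $d-1$ loops $[g_{U_k},g_{U_{k-1}}]$ for $k=d-1,\dots,1$. For $\mu,\nu\ge1$, the commutator of $1+\sigma^\mu X+O(\sigma^{\mu+1})$ and $1+\sigma^\nu Y+O(\sigma^{\nu+1})$ is $1+\sigma^{\mu+\nu}[X,Y]+O(\sigma^{\mu+\nu+1})$. By \eqref{initial} and \eqref{transport}, continuation along $g$ therefore changes $\phi_{U_{d-1}}(w^*)$ by
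\[
\pm(2\pi i\sigma)^{2d-2}+O(\sigma^{2d-1}).
\]
This is nonzero for small $\sigma>0$. So $g$ changes the derived function \eqref{simplex}, and is nontrivial in $G_A$.

The image of $g$ lies in $\gamma_{d-1}(G_A')$, so the class of $G_A'$ is at least $d-1$. Now put $h=\lfloor\log_2(d-1)\rfloor$. Since $d-1\ge2^h$, we can choose the bracketing so that each of the $d-1$ entries is enclosed in at least $h$ brackets. The image of $g$ then lies in the $h$-th derived subgroup of $G_A'$. Hence the derived length of $G_A$ is at least $h+2=1+\lceil\log_2d\rceil$.

Finally, an elliptic submatrix has rank two and lies in a single block. So the last assertion of Theorem \ref{thC} follows from (1) and (2).
\end{proof}

\section{Special values}

\begin{proof}[Proof of Theorem \ref{thD}]
We have $Z_A(0,u,c)=\prod_p(1-e^{u_p})^{-1}$. By \eqref{lower}, the function $Z_A$ is rational in $c$ and the $e^{u_p}$ whenever all $s_j$ are nonpositive integers.

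Conversely, suppose that $Z_A$ is single-valued for a given $s$. A small loop about $c_j=0$ multiplies the constant term of \eqref{series} by $e^{-2\pi is_j}$, so each $s_j$ is an integer. Suppose that one of them is positive. The identity $\pt Z_A/\pt c_j=-s_jZ_A(s+\be_j,u,c)$ lets us raise the negative $s_j$ to zero while keeping the function single-valued. Discard the rows with $s_j=0$, and choose a column $p$ which is nonzero on the remaining rows. Removing all other columns by \eqref{delete}, we obtain a single-valued function $Z_B$.

Take $c=\one$. By \eqref{jump}, the jump of $Z_B$ along $\{p\}$ is $2\pi i$ times the density of $\ell_p(t)$ under the probability measure $\Gamma(s)^{-1}t^{s-1}e^{-c\cdot t}dt$. This density is a convolution of gamma densities, so it is positive for $u_p>0$. But a single-valued function has zero jump, a contradiction.
\end{proof}

\section{Concluding remarks}

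Theorem \ref{thC} concerns $\zeta_A$ as a function of all its variables. Its upper bounds remain true when $(s,c)$ is fixed with all $\Re(c_j)>0$. The free subgroup, and the lower bounds for $\rho(A)\ge2$, rest on the nontriviality of countably many loops in $a$. They therefore persist for fixed $(s,c)$ outside a countable union of proper analytic subsets. Theorem \ref{thD} shows that some exceptions do occur.

Theorem \ref{thA} also holds for complex matrices whose entries are zero or have positive real part, with edge vectors taken in $\CC^r$. In that case $|\Im\,\ell_p(t)|\le\kappa\,\Re\,\ell_p(t)$ on the orthant, for some constant $\kappa$. If $|h_{p,k}(\theta,\Phi_\theta(t))|<1$, then \eqref{displ} gives $\ell_p(t)+2\pi ik=O(1+\Lambda)$. Taking real and then imaginary parts gives $k=O(1+\Lambda)$, which replaces the last step of Lemma \ref{flow}. The rest of the proof is unchanged, with $\alpha$ the least positive real part of an entry. Our proofs of Theorems \ref{thB} and \ref{thC} use positivity, and we do not claim these results for complex matrices.

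We have not given a presentation of $G_A$, nor determined on which sheets a given hyperplane is singular. The formulas of \cite[\S4]{LL2} answer both questions for the Lerch zeta function. In the solvable case, the expansion \eqref{fourier} may be a useful starting point for answering them in general.

\end{document}
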